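\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{notation}[theorem]{\indent\sc Notation}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathfrak{a}}
\def\N{\mathrm{N}}
\def\I{\mathrm{I}}
\def\Tr{\mathrm{Tr}}
\def\Gal{\mathrm{Gal}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\LL{\widetilde{L}}

\title{\uppercase{Smallest integral generators of abelian extensions of imaginary quadratic fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
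\maketitle

\begin{abstract}
For every finite abelian extension of an imaginary quadratic field, we determine all successive minima of the ring of integers and the length of the shortest integral generator, up to a fixed power of the product of the ramified primes. These minima are attained by sums of products of Siegel function values. It follows that the shortest integral generator of the $j$-th layer of a $\Z_p$-extension has length of exact order $p^{j/4}$, apart from at most three towers in which the length is bounded. We also prove a lower bound of this kind over arbitrary number fields, and apply our results to the polynomials which detect primes of the form $x^2+ny^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field and, for a nonzero integral ideal $\mathfrak{f}$, let $K_\mathfrak{f}$ be its ray class field modulo $\mathfrak{f}$. Complex multiplication provides generators for these fields and their subfields, and much work has gone into making the generators simpler and smaller. Ramachandra \cite{Ramachandra} generated every abelian extension of $K$ by the norm of a complicated elliptic unit. Schertz \cite{Schertz} proposed simpler invariants, Bettner and Schertz \cite{BS} lowered the exponents, and Koo and Yoon \cite{KY} used quotients of Siegel functions to obtain minimal polynomials with much smaller coefficients. Further generators are given in \cite{KY2}, \cite{Morton} and \cite{JKS}. This leaves the question of how small a generator can be.

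We measure an algebraic number $x$ by its \textit{length} $\|x\|$, the root mean square of the absolute values of its conjugates. For a field of degree $D$ and root discriminant $\Delta$, the geometry of numbers places the geometric mean of the successive minima of the ring of integers between $(\Delta/D)^{1/2}$ and $\Delta^{1/2}$. Finer results for fixed $D$ can be found in \cite{AVW} and \cite{Vemulapalli}. But in a tower of ring class fields $\Delta$ and $D$ have the same order, so the whole range from $1$ to $D^{1/2}$ stays open. The height bound of Amoroso and Zannier \cite{AZ} gives only a constant there. For abelian fields over $\Q$ of odd prime power conductor, the lattice of integers was described by Bayer-Fluckiger and Maciak \cite{BM}.

In this paper we answer the question for every finite abelian extension $L$ of $K$, up to a fixed power of the product of the ramified primes. After enlarging $L$ by a small ray class field, let $\nu$ be the numerator of the fraction
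\begin{equation*}
\frac{\textrm{degree of $L$ over the largest ray class field contained in it}}{\textrm{number of roots of unity in $L$}}.
\end{equation*}
We show that the fourth powers of the successive minima of $\O_L$ are distributed like the orders of the elements of $\Z/\nu\Z$ (Theorem \ref{minima}). The shortest integral generator of $L$ over $K$ has as its length the fourth root of the largest prime power dividing $\nu$ (Theorem \ref{generator}). In the anticyclotomic $\Z_p$-extension, for instance, the $i$-th minimum has exact order $i^{1/4}$ (Corollary \ref{towers}). Lastly, we give a lower bound for $\Z_p$-extensions of any number field (Theorem \ref{general}) and an application to quadratic Diophantine equations (Corollary \ref{Diophantine}).

Both bounds come from one construction. A product of four Siegel values and a root of unity has bounded conjugates, and it can be chosen to be a radical generator for the upper part of $L$ (Proposition \ref{radical}). Its trace is short. Conversely, any integral generator has many nonzero, almost integral coefficients when expanded in powers of this radical. The orthogonal expansion is modelled on Cassels' treatment of cyclotomic integers \cite{Cassels}, and the almost integrality on Tate's estimate for normalized traces \cite[\S3]{Tate}.

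Our estimates carry no information when the conductor is squarefree. The lower bounds concern the length, and hence the largest conjugate; we do not prove their analogue for the Weil height.

\begin{notation}
For a number field $L$ we write $\O_L$, $d_L$ and $h_L$ for its ring of integers, discriminant and class number. For $x\in L$ we put
\begin{equation*}
\|x\|=\bigg(\frac{1}{[L:\Q]}\sum_{\iota:L\rightarrow\mathbb{C}}|\iota(x)|^2\bigg)^{1/2},\qquad \|x\|_\infty=\max_\iota|\iota(x)|.
\end{equation*}
These do not depend on $L$, and $\|x\|\geq1$ if $x$ is a nonzero algebraic integer. We let $\lambda_i(L)$ be the $i$-th successive minimum of the $\Z$-lattice $\O_L$ for $\|\cdot\|$, and $\lambda(L/B)$ be the least length of a nonzero $x\in\O_L$ with $L=B(x)$. The $p$-part of a positive integer $d$ is $d_p$, and $1$ counts as a power of $p$. We write $\e(z)=e^{2\pi iz}$, $\mu_m$ for the group of $m$-th roots of unity and $\mathfrak{D}$ for the different. A valuation $v$ above $p$ is normalized by $v(p)=1$. By $c_K$ we mean a constant which depends only on $K$ and may change from line to line.
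\end{notation}

\section{Shimura's reciprocity law}

In this section we recall the Galois action on singular values and define the invariant $\nu$.

Let $\theta$ be $\sqrt{d_K}/2$ or $(-1+\sqrt{d_K})/2$ according as $d_K$ is even or odd, and let $X^2+B_\theta X+C_\theta$ be its minimal polynomial. Let $\mathcal{F}_N$ be the field of modular functions of level $N$ on the upper half-plane $\mathbb{H}$ with Fourier coefficients in $\Q(\mu_N)$. The group $\mathrm{GL}_2(\Z/N\Z)$ acts on $\mathcal{F}_N$ on the right. Here $\mathrm{SL}_2$ acts by composition, and $\mathrm{diag}(1,d)$ acts on the Fourier coefficients by $\zeta\mapsto\zeta^d$ for $\zeta\in\mu_N$.

\begin{proposition}\label{reciprocity}
Let $f\in\mathcal{F}_N$ be holomorphic on $\mathbb{H}$.
\begin{itemize}
\item[\textup{(i)}] The value $f(\theta)$ lies in $K_{(N)}$. If $\omega=s\theta+t\in\O_K$ is prime to $N$, the Artin symbol of $(\omega)$ sends $f(\theta)$ to $f^\alpha(\theta)$, where $\alpha=\left[\begin{smallmatrix}t-B_\theta s&-C_\theta s\\ s&t\end{smallmatrix}\right]$.
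\item[\textup{(ii)}] There is a finite set $\Theta\subset\mathbb{H}$, depending only on $K$, such that every conjugate of $f(\theta)$ over $K$ has the form $f^\alpha(\tau)$ with $\alpha\in\mathrm{GL}_2(\Z/N\Z)$ and $\tau\in\Theta$.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite[Theorem 6.31]{Shimura} and \cite{Gee}, or \cite[Propositions 2.1--2.4]{KY}.
\end{proof}

For a prime $p$ let $\O_p=\O_K\otimes\Z_p$. For $x\in\O_p[1/p]$ we put
\begin{equation*}
\N(x)=x\overline{x},\qquad\Tr(x)=x+\overline{x},\qquad\I(x)=\frac{x-\overline{x}}{\theta-\overline{\theta}}.
\end{equation*}
Thus $\I(s\theta+t)=s$, the pairing $\I(xx')$ on $\O_p$ is perfect, and
\begin{equation}\label{Leibniz}
2\,\I(xx')=\Tr(x)\I(x')+\I(x)\Tr(x').
\end{equation}
Let $\rho=\rho(p)$ be the $p$-part of $12p$, that is, $8$, $9$ or $p$. We set $U_p=1+\rho\O_p$. The logarithm maps $1+\mathfrak{c}$ isomorphically onto $\mathfrak{c}$ for every ideal $\mathfrak{c}\subset\rho\O_p$. In particular $U_p\cong\Z_p^2$.

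From now on $L$ is a finite abelian extension of $K$, and $S$ is a nonempty finite set of rational primes outside which $L/K$ is unramified. We put
\begin{equation*}
R=\prod_{p\in S}\rho(p)\leq12\prod_{p\in S}p,\qquad F=K_{(R)},\qquad\LL=LF,\qquad\Omega=\bigcup_{k\geq1}K_{(R^k)}.
\end{equation*}
By class field theory $\Gal(\Omega/F)=\prod_{p\in S}U_p$, where $u$ acts on $K_{(R^k)}$ as the Artin symbol of $(\omega)$ for any $\omega\equiv u\pmod{R^k}$. We write this action as $x\mapsto x^u$. For a prime $\mathfrak{p}$ above $p$, it agrees on the $\mathfrak{p}$-component of $U_p$ with the local reciprocity map, up to inversion. Since $U_p$ is a pro-$p$ group, we have
\begin{equation*}
\Gal(\Omega/\LL)=\prod_{p\in S}H_p
\end{equation*}
with $H_p$ open in $U_p$. Let $\A_p$ be the ideal of $\O_p$ generated by the $u-1$ with $u\in H_p$, and let $\A$ be the ideal of $\O_K$ supported on $S$ with these completions. Then $K_\A$ is the fixed field of $\prod(1+\A_p)$. It is the largest ray class field in $\LL$ whose modulus is divisible by $R$ and supported on $S$.

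Let $n=[\LL:K_\A]$ and let $w$ be the number of roots of unity in $\LL$. We define
\begin{equation}\label{nu}
\nu_d=\frac{d}{\gcd(d,w)}\quad(d\,|\,n),\qquad\nu=\nu_n.
\end{equation}
An element $u\in U_p$ raises each $p$-power root of unity to the power $\N(u)$. Hence $\N(H_p)=1+w_p\Z_p$ and $\rho\,|\,w_p$.

\begin{lemma}\label{subgroups}
For $p\in S$ there is $\eps=\eps_p\in H_p$ with $(\eps-1)\O_p=\A_p$. For a power $d$ of $p$ put $H_p(d)=\eps^{\Z_p}(1+d\A_p)$.
\begin{itemize}
\item[\textup{(i)}] The group $(1+\A_p)/H_p(d)$ is cyclic of order $d$, and $H_p=H_p(n_p)$.
\item[\textup{(ii)}] Let $T\,|\,d$ and $V=1+T\A_p$. Then $V\cap H_p(d)=\eps^{T\Z_p}(1+d\A_p)$. This group has index $d/T$ in $V$, and $1,\eps,\ldots,\eps^{T-1}$ represent its cosets in $H_p(d)$.
\item[\textup{(iii)}] If $\mathfrak{c}$ is any ideal of $\O_p$ with $1+\mathfrak{c}\subset H_p(d)$, then $\mathfrak{c}\subset d\A_p$.
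\item[\textup{(iv)}] If $w_p<\rho n_p$, then $(\N(\eps)-1)\Z_p=w_p\Z_p$.
\end{itemize}
\end{lemma}
\begin{proof}
For each of the at most two primes $\mathfrak{p}$ above $p$, the $u\in H_p$ with $u-1\in\mathfrak{p}\A_p$ form a proper subgroup. A group is not a union of two proper subgroups, so $\eps$ exists.

The map $u\mapsto\log u/\log\eps$ identifies $1+\A_p$ with $\O_p$ and $H_p(d)$ with $\Z_p+d\O_p$. Every open subgroup of $\O_p$ containing $\Z_p$ has this form. This gives (i) and (ii). If $x$ and $x\theta$ both lie in $\Z_p+d\O_p$, then $x\in d\O_p$, which gives (iii). Finally, (iv) follows from $\N(1+n_p\A_p)\subset1+\rho n_p\Z_p$.
\end{proof}

By (i) the extension $\LL/K_\A$ is cyclic. For $d\,|\,n$ let $L_d$ be its subfield of degree $d$ over $K_\A$, which is the fixed field of $\prod H_p(d_p)$. Let $Z_d\subset\LL$ be the kernel of the $d$-th cyclotomic polynomial evaluated at a generator of $\Gal(\LL/K_\A)$. The normal basis theorem yields
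\begin{equation}\label{new parts}
L_d=\bigoplus_{d'\,|\,d}Z_{d'},\qquad\dim_{K_\A}Z_d=\varphi(d),
\end{equation}
where $\varphi$ is the Euler function. For an open subgroup $H$ of $U_p$, we denote by $F(H)$ the fixed field in $\Omega$ of $H\times\prod_{p'\neq p}U_{p'}$.

\section{Siegel monomials}

We now construct algebraic integers with bounded conjugates on which a given congruence subgroup of $U_p$ acts by prescribed roots of unity. Throughout the section $p\in S$ is fixed.

For $\mathbf{r}=\left[\begin{smallmatrix}r_1\\r_2\end{smallmatrix}\right]\in\Q^2\setminus\Z^2$, the \textit{Siegel function} is
\begin{equation*}
g_\mathbf{r}(\tau)=-\e\Big(\frac{\mathbf{B}_2(r_1)\tau+r_2(r_1-1)}{2}\Big)\big(1-\e(z)\big)\prod_{k=1}^\infty\big(1-\e(k\tau+z)\big)\big(1-\e(k\tau-z)\big),
\end{equation*}
where $z=r_1\tau+r_2$ and $\mathbf{B}_2(X)=X^2-X+1/6$.

\begin{proposition}\label{Siegel}
The function $g_\mathbf{r}^{12}$ has no zeros or poles on $\mathbb{H}$ and is integral over $\Z[j]$, where $j$ is the modular invariant. For $\alpha\in\mathrm{SL}_2(\Z)$ and $\mathbf{b}=\left[\begin{smallmatrix}b_1\\b_2\end{smallmatrix}\right]\in\Z^2$ we have
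\begin{equation*}
g_\mathbf{r}^{12}\circ\alpha=g_{{}^t\alpha\mathbf{r}}^{12},\qquad g_{\mathbf{r}+\mathbf{b}}^{12}=\e\big(6(r_1b_2-r_2b_1)\big)g_\mathbf{r}^{12}.
\end{equation*}
\end{proposition}
\begin{proof}
See \cite[Chapter 2, \S1--2]{KL}.
\end{proof}

For $z=r_1\theta+r_2\in\O_K[1/p]$ we put $G(z)=g_\mathbf{r}(\theta)^{12}$ if $z\notin\O_K$, and $G(z)=1$ otherwise. On $p^{-k}\O_K$ the value $G(z)$ depends only on $z$ modulo $p^k$. So $G$ extends to a locally constant function on $\O_p[1/p]$. In the same way we extend $\e$ from $\Z[1/p]$ to $\Q_p$.

\begin{lemma}\label{G}
Each $G(z)$ is a nonzero algebraic integer in $\bigcup_kK_{(p^k)}$, and $\|G(z)\|_\infty\leq c_K$. For $u\in U_p$ and $x\in\O_p$ we have
\begin{equation*}
G(z)^u=G(uz),\qquad G(z+x)=\e\big(6\,\I(z\overline{x})\big)G(z).
\end{equation*}
\end{lemma}
\begin{proof}
The integrality and the last formula follow from Proposition \ref{Siegel}. Suppose $N\mathbf{r}\in\Z^2$. The same proposition and the product expansion show that $g_\mathbf{r}^{12}\in\mathcal{F}_{N^2}$, and that $\mathrm{diag}(1,d)$ replaces $r_2$ by $dr_2$. Hence $(g_\mathbf{r}^{12})^\alpha=g_{{}^t\alpha\mathbf{r}}^{12}$ for all $\alpha\in\mathrm{GL}_2(\Z/N^2\Z)$. For the matrix $\alpha$ of Proposition \ref{reciprocity} (i), ${}^t\alpha\mathbf{r}$ is the coordinate vector of $\omega z$. This proves $G(z)^u=G(uz)$.

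For fixed $\tau$ the function $\mathbf{r}\mapsto|g_\mathbf{r}(\tau)|$ is $\Z^2$-periodic and bounded on the unit square. So Proposition \ref{reciprocity} (ii) bounds the conjugates of $G(z)$ over $K$. The other conjugates are the complex conjugates of these.
\end{proof}

We call a number of the form $\e(c)G(z_1)G(z_2)G(z_3)G(z_4)$, with $c\in\Q_p$ and $z_i\in\O_p[1/p]$, a \textit{Siegel monomial}. It is a nonzero algebraic integer of $\Omega$, fixed by $U_{p'}$ for $p'\neq p$. We fix $C\geq1$, depending only on $K$, such that $\|y\|_\infty\leq C$ for every Siegel monomial $y$.

\begin{proposition}\label{monomial}
Let $\beta\in\rho\O_p$ with $\N(\beta)\neq0$, and let $b,c\in\Q_p$ with $b\N(\beta)\in6\Z_p$. Then there is a Siegel monomial $y$ such that
\begin{equation*}
y^u=\e\big(c(\N(u)-1)-b\,\I(u)\big)\,y\qquad(u\in1+\beta\O_p).
\end{equation*}
\end{proposition}
\begin{proof}
Write $b\N(\beta)/6=k_1^2+\cdots+k_4^2$ with $k_i\in\Z_p$, and put $z_i=k_i/\beta$. Since $(u-1)z_i\in\O_p$, Lemma \ref{G} gives $G(z_i)^u=\e(-6\,\N(z_i)\I(u))G(z_i)$. So $y=\e(c)\prod_iG(z_i)$ has the required property.
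\end{proof}

\begin{proposition}\label{ray basis}
For every open ideal $\mathfrak{b}\subset\rho\O_p$, the field $M=F(1+\mathfrak{b})$ is spanned over $F$ by algebraic integers $f$ with $\|f\|_\infty\leq C^{16}$.
\end{proposition}
\begin{proof}
Let $\Gamma=\Gal(M/F)=U_p/(1+\mathfrak{b})$, and let $Y$ be the set of conjugates over $K$ of the Siegel monomials lying in $M$. Note that $1\in Y$.

We first show that every $u\in\Gamma$ of order $p$ moves some element of $Y$. Write $p^{-1}\mathfrak{b}\cap\rho\O_p=\beta\O_p$, so that $u\in1+\beta\O_p$. By the perfectness of our pairing there is $\kappa\in(p\beta)^{-1}\O_p$ with $\I(\kappa\mathfrak{b})\subset\Z_p$ and $\I(\kappa(u-1))\notin\Z_p$. Put $b=-\Tr(\kappa)/2$ and $c=\I(\kappa)/2$. As $\kappa\N(\beta)\in12\O_p$, both $b\N(\beta)$ and $c\N(\beta)$ lie in $6\Z_p$. By (\ref{Leibniz}), the monomial of Proposition \ref{monomial} satisfies
\begin{equation*}
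y^{u'}=\e\big(\I(\kappa(u'-1))\big)\,y\qquad(u'\in1+\beta\O_p).
\end{equation*}
So $y\in M$ and $y^u\neq y$.

Now identify $M\otimes_F\mathbb{C}$ with the algebra of functions on $\Gamma$, by sending $x$ to $u\mapsto x^u$. The span of $Y$ is invariant under translation, and so it is spanned by the set of characters
\begin{equation*}
X=\Big\{\chi~\Big|~\sum_{u\in\Gamma}\chi(u)^{-1}x^u\neq0\textrm{ for some }x\in Y\Big\}.
\end{equation*}
This set contains $1$, and by the first part it generates the dual group $\widehat{\Gamma}$. It is stable under conjugation over $K$, because $M/K$ is abelian. Hence it is stable under $\chi\mapsto\chi^{k^2}$ for $k\in\Z_p^\times$.

Every element of $\Z_p$ is a sum of at most eight squares of units. Indeed, for odd $p$ every unit is a sum of at most two by Hensel's lemma, while for $p=2$ the squares of units fill $1+8\Z_2$. So the product set $X^8$ contains the group generated by any $\chi\in X$. Since $\widehat{\Gamma}$ is a $p$-group of rank at most two, two elements of $X$ generate it, and we get $X^{16}=\widehat{\Gamma}$. Therefore the products of sixteen elements of $Y$ span $M$.
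\end{proof}

The next proposition is the source of the exponent $1/4$.

\begin{proposition}\label{radical}
Let $d>1$ be a divisor of $n_p$, and let $T$ be the least power of $p$ with $T^2w_p\in12d\Z_p$. Put $m=d/T$ and $V=1+T\A_p$.
\begin{itemize}
\item[\textup{(i)}] We have $p\,|\,m$ and $\nu_d\leq T^2\leq\rho\nu_d$. The order $t$ of $\N(\eps)$ modulo $m$ satisfies $t\,|\,T$ and $T\leq\rho t$.
\item[\textup{(ii)}] There is a Siegel monomial $y$ such that $u\mapsto y^u/y$ induces a bijection
\begin{equation*}
V/(V\cap H_p(d))\longrightarrow\mu_m.
\end{equation*}
\item[\textup{(iii)}] For each $k\in\Z$ there is a Siegel monomial $y_k$ with $y_k/y^k\in F(V)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Since $p\,|\,d$ and $w_p\in12p\Z_p$, we have $(d/p)^2w_p\in12d\Z_p$. Thus $T\leq d/p$. Clearly $T^2\geq\nu_d$. If $T=1$, then $d\,|\,w_p$, so $t=1$ and we are done. If $T>1$, its minimality gives
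\begin{equation*}
d\leq T^2w_p\leq\rho d.
\end{equation*}
Hence $T^2\leq\rho\nu_d$ and $w_p<\rho n_p$. Lemma \ref{subgroups} (iv) now shows that $t=\max(1,m/w_p)$, and $m/w_p=d/(Tw_p)$ lies between $T/\rho$ and $T$.

(ii) Write $\eps^T=1+\beta$, so that $\beta\O_p=T\A_p$, and put
\begin{equation*}
b=\frac{\N(1+\beta)-1}{2m\N(\beta)},\qquad c=\frac{\I(\beta)}{2m\N(\beta)}.
\end{equation*}
Since $\N(1+\beta)-1\in Tw_p\Z_p$, we have $b\N(\beta)\in(T^2w_p/2d)\Z_p\subset6\Z_p$. Proposition \ref{monomial} yields $y$ with $y^u=\e(\Phi(u))y$ for $u\in V$, where $\Phi(u)=c(\N(u)-1)-b\,\I(u)$. By construction $\Phi(\eps^T)=0$.

Applying (\ref{Leibniz}) to $\overline{\beta}$ and $\beta x$ gives $\Tr(\beta)\I(\beta x)-\I(\beta)\Tr(\beta x)=2\N(\beta)\I(x)$. It follows that
\begin{equation*}
m\Phi(1+\beta x)=-\I(x)+\tfrac{1}{2}\big(\I(\beta)\N(x)-\I(\beta x)\big)\qquad(x\in\O_p).
\end{equation*}
The second term is a polynomial in the coordinates of $x$ with coefficients in $p\Z_p$. By Hensel's lemma, applied on the line $x\in\Z_p\theta$, we get $m\Phi(V)=\Z_p$. So the orbit of $y$ under $V$ is $\mu_my$, and the stabilizer has index $m$. The stabilizer contains $\eps^T$, and by the displayed formula it contains $1+m\beta\O_p=1+d\A_p$. By Lemma \ref{subgroups} (ii) it equals $V\cap H_p(d)$.

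(iii) Replace $(b,c)$ by $(kb,kc)$.
\end{proof}

\section{Lower bounds by radical expansions}

In this section we show that an algebraic integer with a nonzero component in $Z_d$ is long. The bijection in Proposition \ref{radical} need not be a homomorphism, so we begin with a substitute for Kummer theory.

\begin{lemma}\label{expansion}
Let $E/B$ be an abelian extension of number fields, $M$ be an intermediate field and $m=[E:M]$. Let $y\in E^\times$ be such that $\sigma\mapsto y^\sigma/y$ is a bijection from $\Gal(E/M)$ to $\mu_m$.
\begin{itemize}
\item[\textup{(i)}] We have $y^m\in M$ and $E=\bigoplus_{k\bmod m}My^k$. The component of $x\in E$ in $My^k$ is $x_k=m^{-1}y^k\,\Tr_{E/M}(x/y^k)$.
\item[\textup{(ii)}] For every embedding $\iota:E\rightarrow\mathbb{C}$,
\begin{equation*}
\frac{1}{m}\sum_{\sigma\in\Gal(E/M)}|\iota(x^\sigma)|^2=\sum_k|\iota(x_k)|^2.
\end{equation*}
In particular $\|x\|^2=\sum_k\|x_k\|^2$.
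\item[\textup{(iii)}] If $\tau\in\Gal(E/B)$ acts on $\mu_m$ by $\zeta\mapsto\zeta^a$, then $(My^k)^\tau=My^{ak}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\zeta_\sigma=y^\sigma/y$. The element $y$ has $m$ conjugates over $M$ and $y^m$ has one, which gives the decomposition. We have $x^\sigma=\sum_k\zeta_\sigma^kx_k$. So (i) and (ii) are Fourier inversion and Parseval's identity on $\mu_m$. For (iii), note that $(y^\tau)^\sigma=(\zeta_\sigma y)^\tau=\zeta_\sigma^ay^\tau$, whence $y^\tau/y^a\in M$.
\end{proof}

\begin{lemma}\label{different}
Let $E/B$ be a finite abelian extension of $p$-adic fields. Let $s(E)$ be the least integer $s\geq3$ such that $1+p^s\O_B$ acts trivially on $E$ through the reciprocity map. Then
\begin{equation*}
s(E)-4\leq v(\mathfrak{D}_{E/B})\leq s(E).
\end{equation*}
\end{lemma}
\begin{proof}
By the conductor-discriminant formula (\cite[Chapter VI, \S3]{Serre}), $v(\mathfrak{D}_{E/B})$ is the average of $v(\mathfrak{f}_\chi)$, where $\mathfrak{f}_\chi$ runs over the conductors of the characters of $\Gal(E/B)$. This gives the upper bound.

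Let $3\leq i<s=s(E)$. The $p^{s-1-i}$-th powers of the elements of $1+p^i\O_B$ fill $1+p^{s-1}\O_B$. So the image of $1+p^i\O_B$ in $\Gal(E/B)$ has order at least $p^{s-i}$, and the proportion of $\chi$ with $v(\mathfrak{f}_\chi)>i$ is at least $1-p^{i-s}$. Summing over $i$, we see that the average is at least $s-4$.
\end{proof}

\begin{lemma}\label{integral}
Let $E/M$ be a Galois extension of number fields whose degree $m$ is a power of $p$. Let $x\in\O_E$, and let $y\in E^\times$ be such that $y^\sigma/y$ is a root of unity for all $\sigma\in\Gal(E/M)$. Put $x'=m^{-1}y\,\Tr_{E/M}(x/y)$.
\begin{itemize}
\item[\textup{(i)}] We have $mx'\in\O_E$, and $v(x')\geq v(\mathfrak{D}_{E/M})-v(m)-1$ for every valuation $v$ of $E$ above $p$.
\item[\textup{(ii)}] Suppose that $p\in S$, $F\subset M\subset E\subset\Omega$ and $m=d/T$ for powers $d$, $T$ of $p$. If $1+T\A_p$ fixes $M$, and every element of $U_p$ fixing $E$ lies in $H_p(d)$, then $p^7x'\in\O_E$.
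\end{itemize}
\end{lemma}
\begin{proof}
(i) The first claim follows from $mx'=\sum_\sigma(y/y^\sigma)x^\sigma$. The numbers $v(y)$ and $v(\mathfrak{D}_{E/M})$ depend only on the prime $\mathfrak{q}$ of $M$ below $v$. Choose $a\in M$ with
\begin{equation*}
0\leq v(a/y)+v(\mathfrak{D}_{E/M})<1.
\end{equation*}
Then $ax/y$ lies in the inverse different at every prime above $\mathfrak{q}$, so its trace is integral at $\mathfrak{q}$. The bound follows from $x'=m^{-1}(y/a)\Tr_{E/M}(ax/y)$.

(ii) Apply Lemma \ref{different} to the completions of $E/K$ and $M/K$ at $v$. We have $s(M_v)\leq v(T\A)+2$, because $v(\A)\geq1$. By Lemma \ref{subgroups} (iii) we have $s(E_v)\geq v(d\A)$. Hence
\begin{equation*}
v(\mathfrak{D}_{E/M})=v(\mathfrak{D}_{E/K})-v(\mathfrak{D}_{M/K})\geq v(m)-6,
\end{equation*}
and we conclude by (i).
\end{proof}

\begin{proposition}\label{lower}
Let $d\,|\,n$. If $x\in\O_{\LL}$ has a nonzero component in $Z_d$, then
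\begin{equation*}
\|x\|\geq R^{-15}\nu_d^{1/4}.
\end{equation*}
\end{proposition}
\begin{proof}
We may assume $d>1$. Let $\xi$ be the average of the conjugates of $x$ over $L_d$. Then $\|\xi\|\leq\|x\|$, and $\xi$ has the same component in $Z_d$ as $x$. We can pass from $\LL$ to $L_d$ one prime at a time, using Lemma \ref{integral} (ii) with $y=1$ and with $(n_p,d_p)$ in place of $(d,T)$. This shows that $R^7\xi$ is integral.

For each $p\,|\,d$, apply Proposition \ref{radical} to $d_p$. Let $T$, $m$, $t$ and $y$ now denote the products over these $p$ of the corresponding quantities. Put $M=K_{T\A}$ and $E=L_dM$. The group $\Gal(E/M)$ embeds in $\Gal(L_d/K_\A)$. It is cyclic of order $m$, and $m$ has the same prime divisors as $d$. The element $y$ satisfies the hypothesis of Lemma \ref{expansion} with $B=K$, so we can write $\xi=\sum_k\xi_k$ with $\xi_k\in My^k$.

The projection $\xi\mapsto\xi_k$ is the composite of the analogous operators for the Sylow subgroups of $\Gal(E/M)$. Lemma \ref{integral} (ii) applies to each of them. Hence $R^{14}\xi_k$ is integral, and
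\begin{equation*}
\|\xi_k\|\geq R^{-14}\quad\textrm{whenever }\xi_k\neq0.
\end{equation*}

We claim that $\xi_k\neq0$ for some $k$ prime to $m$. For $p\,|\,m$, let $\tau_p\in\Gal(E/M)$ have order $p$. Its fixed field is $M(y^p)$, so $\prod_p(\tau_p-1)$ kills $My^k$ whenever $\gcd(k,m)>1$. On the other hand, this operator preserves the decomposition (\ref{new parts}) of $L_d$ and is injective on $Z_d$. So it does not kill $\xi$, which proves the claim.

The elements $\eps_p$ with $p\,|\,d$ fix $\xi$, and they act on $\mu_m$ through a subgroup of $(\Z/m\Z)^\times$ of order $t$. By Lemma \ref{expansion} (iii), at least $t$ of the $\xi_k$ are therefore nonzero. Since $t\geq T/R\geq\nu_d^{1/2}/R$, Lemma \ref{expansion} (ii) gives $\|x\|^2\geq R^{-29}\nu_d^{1/2}$.
\end{proof}

\section{Generation of abelian extensions by smallest integers}

We now show that traces of products of Siegel monomials attain the bound of Proposition \ref{lower}, and deduce the main theorems. The first lemma takes care of the base field. Its proof follows an idea of Bhargava et al. \cite{BSTTTZ}.

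\begin{lemma}\label{base}
We have $[F:K]\leq h_KR^2$, and $F$ is spanned over $\Q$ by algebraic integers $\omega$ with $\|\omega\|_\infty\leq|d_K|R^2$.
\end{lemma}
\begin{proof}
The first claim is clear. Let $D=[F:\Q]$. The conductor-discriminant formula gives $|d_F|^{1/D}\leq|d_K|^{1/2}R$. The successive minima of $\O_F$ for $\|\cdot\|_\infty$ are at least $1$, and by Minkowski's second theorem their product is at most $|d_F|^{1/2}$. So the integers with $\|\omega\|_\infty\leq|d_F|^{1/D}$ span a subspace $W$ of dimension greater than $D/2$.

If $x\in F$ is orthogonal to $W\cdot W$ for the trace form, then $xW\subset W^\perp$, which forces $x=0$. Hence the products of two such integers span $F$.
\end{proof}

\begin{proposition}\label{upper}
For $d\,|\,n$, the field $L_d$ is spanned over $\Q$ by algebraic integers $x$ with
\begin{equation*}
\|x\|\leq c_KR^3\nu_d^{1/4}\quad\textrm{and}\quad\|x\|_\infty\leq c_KR^3\nu_d^{1/2}.
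\end{equation*}
\end{proposition}
\begin{proof}
First let $p\in S$ and $d\,|\,n_p$. We claim that $F(H_p(d))$ is spanned over $F$ by algebraic integers $\gamma$ such that, for every embedding $\iota$ of $\Omega$,
\begin{equation}\label{local bound}
\int_{U_p}|\iota(\gamma^u)|^2\,du\leq C^{34}\rho^{3/2}\nu_d^{1/2},\qquad|\iota(\gamma)|\leq C^{17}\rho^{1/2}\nu_d^{1/2}.
\end{equation}
Here $du$ is the Haar probability measure. For $d=1$ this is Proposition \ref{ray basis}.

For $d>1$ we use induction and the notation of Proposition \ref{radical}. Put $M=F(V)$ and $E=F(V\cap H_p(d))$. Then
\begin{equation*}
E=M(y^p)\oplus\bigoplus_{k\in(\Z/m\Z)^\times}My_k,\qquad M(y^p)=F(V\cap H_p(d/p)).
\end{equation*}
By Lemma \ref{subgroups} (ii), the trace from $E$ onto $F(H_p(d))$ is the sum over the automorphisms $\eps^j$ with $0\leq j<T$, and it maps $M(y^p)$ into $F(H_p(d/p))$. So $F(H_p(d))$ is spanned over $F$ by $F(H_p(d/p))$ and the sums
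\begin{equation*}
\gamma=\sum_{j=0}^{T-1}(fy_k)^{\eps^j}\qquad(p\nmid k),
\end{equation*}
where $f$ runs over the spanning set of $M$ in Proposition \ref{ray basis}.

The $j$-th term has all conjugates at most $C^{17}$ in absolute value. By Lemma \ref{expansion} (iii) it lies in $My^{k\N(\eps)^j}$. Thus the terms fall into $t$ distinct lines, with $T/t$ terms in each. By Lemma \ref{expansion} (ii), the average of $|\iota(\gamma^u)|^2$ over $u\in V$ is at most
\begin{equation*}
t\,(T/t)^2C^{34}\leq\rho TC^{34}
\end{equation*}
for every $\iota$. Also $|\iota(\gamma)|\leq TC^{17}$. Since $T^2\leq\rho\nu_d$, this proves (\ref{local bound}).

Now let $d$ be any divisor of $n$. The field $L_d$ is the compositum of the $F(H_p(d_p))$, so it is spanned over $F$ by products $\prod_{p\in S}\gamma_p$ of the above elements. The factor $\gamma_p$ is fixed by $U_{p'}$ for $p'\neq p$. Averaging over $\prod U_p$, we therefore get
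\begin{equation*}
\Big\|\prod_p\gamma_p\Big\|\leq C^{17|S|}R^{3/4}\nu_d^{1/4},\qquad\Big\|\prod_p\gamma_p\Big\|_\infty\leq C^{17|S|}R^{1/2}\nu_d^{1/2}.
\end{equation*}
As $C^{17}\leq p^{1/4}$ for all but finitely many primes, $C^{17|S|}\leq c_KR^{1/4}$. It remains to multiply by the elements of Lemma \ref{base}.
\end{proof}

\begin{theorem}\label{minima}
Let $L$ be a finite abelian extension of $K$ which is unramified outside $S$, let $D=[L:\Q]$, and let $\nu$ be as in \textup{(\ref{nu})}. Let $o_1\leq o_2\leq\cdots\leq o_\nu$ be the orders of the elements of $\Z/\nu\Z$. Then
\begin{equation*}
R^{-15}\,o_{\lceil i\nu/D\rceil}^{1/4}\leq\lambda_i(L)\leq c_KR^{7}\,o_{\lceil i\nu/D\rceil}^{1/4}\qquad(1\leq i\leq D).
\end{equation*}
\end{theorem}
\begin{proof}
For $X>0$ let $Z(X)$ be the sum of the $Z_d$ with $\nu_d\leq X$, and let $P(X)$ be the proportion of elements of $\Z/\nu\Z$ of order at most $X$. Multiplication by $w$ maps $\Z/n\Z$ onto a cyclic group of order $\nu$, and it sends an element of order $d$ to one of order $\nu_d$. So by (\ref{new parts})
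\begin{equation*}
\dim_\Q Z(X)=eD\,P(X),\qquad\textrm{where }e=[\LL:L]\leq h_KR^2.
\end{equation*}
By Lemma \ref{base} there is a basis $\omega_1,\ldots,\omega_e\in\O_F$ of $\LL$ over $L$ with $\|\omega_j\|_\infty\leq|d_K|R^2$. Let $W(r)$ be the $\Q$-span of the elements of $\O_L$ of length at most $r$.

If $r=R^{-15}X^{1/4}$, then $W(r)\subset Z(X)$ by Proposition \ref{lower}. Since $Z(X)$ is an $F$-vector space, it contains $\bigoplus_j\omega_jW(r)$. Hence $\dim W(r)\leq DP(X)$.

If $r=c_KR^7X^{1/4}$, then by Proposition \ref{upper} the injective map $x\mapsto(\Tr_{\LL/L}(\omega_jx))_j$ sends $Z(X)$ into $W(r)^e$. Hence $\dim W(r)\geq DP(X)$.

The theorem follows, because $DP(X)\geq i$ if and only if $X\geq o_{\lceil i\nu/D\rceil}$.
\end{proof}

\begin{theorem}\label{generator}
With the same notation, let $\nu^*$ be the largest prime power dividing $\nu$, with $\nu^*=1$ if $\nu=1$. Then
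\begin{equation*}
R^{-15}(\nu^*)^{1/4}\leq\lambda(L/K)\leq c_KR^{13}(\nu^*)^{1/4}.
\end{equation*}
There is a generator $x\in\O_L$ which satisfies this upper bound and also $\|x\|_\infty\leq c_KR^{13}(\nu^*)^{1/2}$. It can be taken real if $L$ is stable under complex conjugation.
\end{theorem}
\begin{proof}
We may assume $L\neq K$. Note that $\nu^*=\max_p\nu_{n_p}$. If $L=K(x)$ with $x\in\O_L$ and $p\,|\,n$, then $x\notin L_{n/p}$. So $x$ has a nonzero component in some $Z_d$ with $n_p\,|\,d$, and Proposition \ref{lower} gives the lower bound.

The group $\Gal(\LL/L)$ acts faithfully on $F$, so $L_{n_p}=F\cdot(L\cap L_{n_p})$ for $p\in S$. Let $L'$ be the compositum of the fields $L\cap L_{n_p}$. Then $L'F=\LL$ and $L'\supset L\cap F$. Hence $[\LL:L']\leq[F:L\cap F]=[\LL:L]$, that is, $L'=L$. The map $\Tr_{\LL/L}$ sends $L_{n_p}$ onto $L\cap L_{n_p}$. By Proposition \ref{upper}, each $\sigma\in\Gal(L/K)$ of prime order therefore moves some $x_\sigma\in\O_L$ with
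\begin{equation*}
\|x_\sigma\|\leq c_KR^5(\nu^*)^{1/4},\qquad\|x_\sigma\|_\infty\leq c_KR^5(\nu^*)^{1/2}.
\end{equation*}
If $L$ is stable under complex conjugation, we replace $x_\sigma$ by whichever of the real numbers $x_\sigma+\overline{x_\sigma}$ and $\sqrt{d_K}(x_\sigma-\overline{x_\sigma})$ is moved by $\sigma$.

Let $Q$ be the number of such $\sigma$. The group $\Gal(L/K)$ has a subgroup of index at most $h_KR^2$ isomorphic to $\prod U_p/H_p$, and each factor has rank at most two. So $Q\leq h_KR^4$. Consider the sums $x=\sum_\sigma a_\sigma x_\sigma$ with integers $0\leq a_\sigma\leq Q$. Each $\sigma$ fixes $x$ for at most a proportion $1/(Q+1)$ of the choices. So some $x$ is moved by every $\sigma$, and this $x$ is the desired generator.
\end{proof}

\begin{corollary}\label{bounded}
Fix $K$ and $S$. For a family of finite abelian extensions of $K$ unramified outside $S$, the following are equivalent.
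\begin{itemize}
\item[\textup{(i)}] The fields have integral generators whose conjugates are uniformly bounded.
\item[\textup{(ii)}] The successive minima of their rings of integers are uniformly bounded.
\item[\textup{(iii)}] The invariant $\nu$ is bounded.
\end{itemize}
\end{corollary}
\begin{proof}
This follows from Theorems \ref{minima} and \ref{generator}, since $\nu^*\leq\nu\leq(\nu^*)^{|S|}$.
\end{proof}

\begin{remark}
A power of $R$ in the upper bounds cannot be avoided. Let $p\equiv1\pmod4$ be a prime not dividing $d_K$, and let $L=K(\sqrt{p})$ and $S=\{p\}$. Then $L\subset K_{(p)}$, so $\nu=1$. But the square of the difference of the two conjugates over $K$ of an integral generator is divisible by $p$. Hence $\lambda(L/K)\geq\sqrt{p}/2$.
\end{remark}

\begin{example}
Let $p\geq5$, let $m>1$ be a power of $p$, and let $L$ be the ring class field of conductor $m^2$. With $S=\{p\}$ we have $H_p=U_p\cap(\Z_p+m^2\O_p)$. Thus
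\begin{equation*}
\A=p\O_K,\qquad n=m^2/p,\qquad w_p=p,\qquad\nu=(m/p)^2.
\end{equation*}
In Proposition \ref{radical} with $d=n$ we can take $\eps=1+p$ and $y=G(1/m)$, and then $T=t=m/p$. The trace of $y$ to $\LL$ is
\begin{equation*}
\gamma=\sum_{\substack{0<a<m\\ a\equiv1~(\mathrm{mod}~p)}}g_{\left[\begin{smallmatrix}0\\a/m\end{smallmatrix}\right]}(\theta)^{12}.
\end{equation*}
Its terms lie in distinct lines $My^k$ with $p\nmid k$, where $M=K_{(m)}$. So $\gamma$ generates $LK_{(p)}$ over $K_{(p)}$, and $\|\gamma\|=\nu^{1/4}\|y\|$ with $1\leq\|y\|\leq C$.

In this special case the upper bound can also be seen classically. The eta quotient $m\,\eta(m^2\theta)/\eta(\theta)$ is a generalised Weber value (compare \cite{EM}), and its conjugates are $O(m^{1/2})$ because $\mathrm{Im}(\tau)^{1/4}|\eta(\tau)|$ is bounded on $\mathbb{H}$. Theorem \ref{generator} shows that, for fixed $p$, no integral generator of $L$ has a smaller order of magnitude.
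\end{example}

\section{Application to $\Z_p$-extensions and quadratic Diophantine equations}

We first compute $\nu$ along a $\Z_p$-extension. In this section the constants implied by $\asymp$, $\gg$ and $O(\cdot)$ depend only on the tower.

\begin{corollary}\label{towers}
Let $L^{(j)}$ be the layer of degree $p^j$ in a $\Z_p$-extension of $K$.
\begin{itemize}
\item[\textup{(i)}] Suppose that the extension is cyclotomic, or that $p$ splits and the extension is unramified at one of the two primes above $p$. Then $\lambda(L^{(j)}/K)$ and all $\lambda_i(L^{(j)})$ are bounded.
\item[\textup{(ii)}] In every other case
\begin{equation*}
\lambda(L^{(j)}/K)\asymp p^{j/4}\qquad\textrm{and}\qquad\lambda_i(L^{(j)})\asymp i^{1/4}\quad(1\leq i\leq2p^j).
\end{equation*}
\end{itemize}
\end{corollary}
\begin{proof}
Take $S=\{p\}$. The image of $U_p$ in the Galois group of the tower is open, and the kernel is $\exp(a\Z_p)$ for some nonzero $a\in\rho\O_p$. So there is $j_0$ such that, for $L=L^{(j)}$ with $j\geq j_0$,
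\begin{equation*}
\log H_p=a\Z_p+p^{j-j_0}\rho\O_p.
\end{equation*}
The tower is cyclotomic exactly when $\Tr(a)=0$, and then $w_p\gg p^j$. It is of the second kind in (i) exactly when $\N(a)=0$, and then $\log H_p$ is an ideal, so $n=1$. In both cases $\nu$ is bounded.

Otherwise $\A$ and $w_p$ are independent of $j$ for large $j$, and so $\nu\asymp p^j$. Since $k\leq o_k\leq pk$ for $1\leq k\leq\nu$, Theorems \ref{minima} and \ref{generator} give the result.
\end{proof}

The lower bound needs no complex multiplication, because Kummer theory can replace the Siegel monomial.

\begin{theorem}\label{general}
Let $B$ be any number field, and let $B_j$ be the layer of degree $p^j$ in a noncyclotomic $\Z_p$-extension of $B$. Put $\delta=\sum_\mathfrak{p}[B_\mathfrak{p}:\Q_p]/[B:\Q]$, where $\mathfrak{p}$ runs over the primes which ramify in the tower and $B_\mathfrak{p}$ is the completion. Then
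\begin{equation*}
\lambda(B_j/B)\gg p^{(2\delta-1)j/4}.
\end{equation*}
\end{theorem}
\begin{proof}
We may assume that $j$ is large. Put $i=\lfloor j/2\rfloor$, $m=p^i$, $E=B_j(\mu_m)$ and $M=B_{j-i}(\mu_m)$. The tower meets $B(\mu_{p^\infty})$ in a finite extension of $B$. Hence $E/M$ is cyclic of degree $m$, and $\Gal(E/B_j)$ acts on $\mu_m$ through a subgroup of bounded index in $(\Z/m\Z)^\times$. A Kummer generator $y$ of $E/M$ satisfies the hypothesis of Lemma \ref{expansion}.

Let $x$ be an integral generator of $B_j$ over $B$. Then $x\notin M(y^p)$, so $x_k\neq0$ for some $k$ prime to $p$. By Lemma \ref{expansion} (iii), the number of nonzero $x_k$ is $\gg m$.

Let $v$ be a valuation of $E$ above a ramified prime $\mathfrak{p}$. The local units congruent to $1$ modulo $p^s$ act trivially on $\mu_{p^s}$, and their image in the Galois group of the tower has index $p^{s+O(1)}$. So Lemma \ref{different} gives
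\begin{equation*}
v(\mathfrak{D}_{E/B})\geq j-O(1),\qquad v(\mathfrak{D}_{M/B})\leq j-i+O(1).
\end{equation*}
By Lemma \ref{integral} (i) we get $v(x_k)\geq-O(1)$ for these $v$, and $mx_k$ is integral everywhere. Therefore each nonzero $x_k$ satisfies
\begin{equation*}
\|x_k\|\geq|\N_{E/\Q}(x_k)|^{1/[E:\Q]}\gg m^{-(1-\delta)}.
\end{equation*}
Lemma \ref{expansion} (ii) now yields $\|x\|^2\gg m^{2\delta-1}$.
\end{proof}

By Corollary \ref{towers}, the exponent in Theorem \ref{general} cannot be improved for $\delta=1$ or for $\delta=1/2$.

We turn to primes of the form $x^2+Ny^2$, where $N$ is a positive integer. Let $h(-4N)$ be the class number of the order $\Z[\sqrt{-N}]$. We call a monic separable polynomial $f\in\Z[X]$ of degree $h(-4N)$ a \textit{test polynomial} for $N$ if, for every odd prime $\ell$ dividing neither $N$ nor the discriminant of $f$,
\begin{equation*}
\ell=x^2+Ny^2\textrm{ for some }x,y\in\Z\quad\Longleftrightarrow\quad\Big(\frac{-N}{\ell}\Big)=1\textrm{ and $f$ has a root modulo $\ell$}.
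\end{equation*}

\begin{proposition}\label{Cox}
Let $K=\Q(\sqrt{-N})$ and let $L$ be the ring class field of $\Z[\sqrt{-N}]$. The minimal polynomial of a real integral generator of $L$ over $K$ is a test polynomial for $N$. Conversely, every test polynomial is the minimal polynomial of a generator of $L$ over $K$.
\end{proposition}
\begin{proof}
See \cite[Theorem 9.2]{Cox}.
\end{proof}

\begin{corollary}\label{Diophantine}
Fix a positive integer $N_0$ and a prime $p$. Let $N=N_0p^{2j}$ and $h=h(-4N)$. Among all test polynomials for $N$, the least root mean square of the absolute values of the roots is $\asymp h^{1/4}$. In particular, every test polynomial $X^h+a_1X^{h-1}+\cdots+a_h$ with $h>1$ satisfies
\begin{equation*}
\max_{1\leq i\leq h}|a_i|^{1/i}\gg h^{1/4}.
\end{equation*}
\end{corollary}
\begin{proof}
We may assume that $j$ is large. The order $\Z[\sqrt{-N}]$ has conductor $f_0p^j$ with $f_0$ independent of $j$, and $h\asymp p^j$. Let $S$ be the set of primes dividing $f_0p$. Then $H_p=U_p\cap(\Z_p+f_0p^j\O_p)$, which contains $1+\rho$. Hence $\A_p=\rho\O_p$, $w_p\leq2\rho$ and $n_p\asymp p^j$. The prime-to-$p$ part of $n$ is bounded, so $\nu^*\asymp h$.

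The first assertion now follows from Theorem \ref{generator} and Proposition \ref{Cox}. The second holds because every root has absolute value at most $2\max_i|a_i|^{1/i}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVW} S. Akhtari, J. D. Vaaler and M. Widmer, \textit{Small integral generators of totally complex number fields}, arXiv:2307.11849.

\bibitem{AZ} F. Amoroso and U. Zannier, \textit{A uniform relative Dobrowolski's lower bound over abelian extensions}, Bull. Lond. Math. Soc. 42 (2010), 489--498.

\bibitem{BM} E. Bayer-Fluckiger and P. Maciak, \textit{Upper bounds for the Euclidean minima of abelian fields of odd prime power conductor}, arXiv:1310.6057.

\bibitem{BS} S. Bettner and R. Schertz, \textit{Lower powers of elliptic units}, J. Th\'eor. Nombres Bordeaux 13 (2001), 339--351.

\bibitem{BSTTTZ} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman and Y. Zhao, \textit{Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. 33 (2020), 1087--1099.

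\bibitem{Cassels} J. W. S. Cassels, \textit{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. 238 (1969), 112--131.

\bibitem{Cox} D. A. Cox, \textit{Primes of the Form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{EM} A. Enge and F. Morain, \textit{Generalised Weber functions}, arXiv:0905.3250.

\bibitem{Gee} A. Gee, \textit{Class invariants by Shimura's reciprocity law}, J. Th\'eor. Nombres Bordeaux 11 (1999), 45--72.

\bibitem{JKS} H. Y. Jung, J. K. Koo and D. H. Shin, \textit{On the Hasse-Sugawara problem and its application to Hilbert's twelfth problem}, arXiv:2611.02495.

\bibitem{KY} J. K. Koo and D. S. Yoon, \textit{Construction of ray class fields by smaller generators and applications}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 781--812; arXiv:1407.5713.

\bibitem{KY2} J. K. Koo and D. S. Yoon, \textit{On the Schertz conjecture}, arXiv:1610.01311.

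\bibitem{KL} D. Kubert and S. Lang, \textit{Modular Units}, Grundlehren Math. Wiss. 244, Springer, New York, 1981.

\bibitem{Morton} P. Morton, \textit{A proof of Sugawara's conjecture on Hasse-Weber ray class invariants}, arXiv:2406.11479.

\bibitem{Ramachandra} K. Ramachandra, \textit{Some applications of Kronecker's limit formulas}, Ann. of Math. (2) 80 (1964), 104--148.

\bibitem{Schertz} R. Schertz, \textit{Complex Multiplication}, New Math. Monographs 15, Cambridge University Press, Cambridge, 2010.

\bibitem{Serre} J.-P. Serre, \textit{Local Fields}, Graduate Texts in Math. 67, Springer, New York, 1979.

\bibitem{Shimura} G. Shimura, \textit{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, Princeton, 1971.

\bibitem{Tate} J. Tate, \textit{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, Berlin, 1967, 158--183.

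\bibitem{Vemulapalli} S. Vemulapalli, \textit{Bounds on successive minima of orders in number fields and scrollar invariants of curves}, arXiv:2207.10522.

\end{thebibliography}

\end{document}
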